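\documentclass[fleqn]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheoremstyle{conv}{}{}{\upshape}{}{\itshape}{}{ }{}
\newtheoremstyle{note}{}{}{\itshape}{}{\itshape}{}{ }{}

\makeatletter
\def\thmhead#1#2#3{%
	\thmnumber{\textup{\mdseries(#2)}}%
	\thmname{\@ifnotempty{#2}{~}#1}%
	\thmnote{{\the\thm@notefont(#3)}}}
\makeatother

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{note}
\newtheorem{note}[equation]{}
\theoremstyle{conv}
\newtheorem{conv}[equation]{}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Minimum supports of eigenfunctions of Grassmann graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

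\begin{abstract}
Let $\theta_0>\theta_1>\dots>\theta_k$ be the eigenvalues of the Grassmann graph $J_q(n,k)$.
We find the least number of nonzero entries of a $\theta_i$-eigenfunction whenever $n\geqslant 2k+i$ (for $q=2$ and $i=1$, whenever $n\geqslant 2k+2$), and we show that the extremal eigenfunctions come from hyperbolic quadrics.
We obtain this from a theorem on sums of consecutive eigenspaces, which also determines the smallest null designs of subspaces for every strength and block dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: introduction}

Eigenfunctions of graphs appear when two configurations with the same parameters are compared: the difference of two designs, or of two perfect codes, lies in a prescribed sum of eigenspaces.
This leads to the \emph{minimum support problem}, which asks for the least number of nonzero entries of an eigenfunction with a given eigenvalue, and for the eigenfunctions attaining it (see e.g. \cite{SV2021}, \cite[\S 7.3]{Potapov2026}).
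The minimum is known for the Hamming graphs \cite{VV2019,SV2021}, and for the Johnson graphs $J(n,k)$ when $n$ is sufficiently large in terms of $k$ \cite{VMV2018}.

Let $\theta_0>\theta_1>\dots>\theta_k$ be the eigenvalues of the Grassmann graph $J_q(n,k)$ (\S \ref{sec: Grassmann}).
For $\theta_k$ the minimum is $\prod_{j=0}^{k-1}(1+q^j)$.
This was conjectured by James \cite{James1984} and proved by Cho \cite{Cho1998,Cho1999}, who also described the extremal functions.
Krotov, Mogilnykh and Potapov \cite{KMP2016} derived it from the \emph{weight-distribution bound}, which applies to every eigenvalue but is not attained in general (\S \ref{sec: remarks}).
To our knowledge, the problem has remained open for all of $\theta_1,\dots,\theta_{k-1}$, apart from small cases.
We shall prove that the minimum for $\theta_i$ is
\begin{equation*}
	q^{i(k-i)}\gauss{n-2i}{k-i}\prod_{j=0}^{i-1}(1+q^j)
\end{equation*}
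for every prime power $q$ and every $n\geqslant 2k+i$, except possibly when $(q,i,n)=(2,1,2k+1)$.
The extremal eigenfunction is then unique up to scalars and linear transformations.
In particular, if $k\geqslant 3$ then the problem is solved for all eigenvalues as soon as $n\geqslant 3k-1$.
For $i<k$ we do not settle the range $2k\leqslant n<2k+i$, where the formula can fail.

Our method shares a feature with the \emph{balanced bilinear forms} of Tanaka \cite{Tanaka2009}; see also \cite{BGKM2003,HS2007,Tanaka2011}.
Such a form pairs the eigenspaces of a Leonard system with those of a smaller one, called a \emph{descendent}.
The pairing vanishes outside a band of indices, and the widths of the bands add up when forms are composed.
A similar band occurs for $J_q(n,k)$ and the copies of $J_q(n-1,k)$ given by hyperplanes, where it has two diagonals.
A function in the sum of the eigenspaces $a,\dots,b$ then restricts to one in the sum of the eigenspaces $a-1,\dots,b$, so that we may argue by induction on $a$.
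(Sums of consecutive eigenspaces play a similar part for the Hamming graphs in \cite{VV2019}.)
At $a=0$ the extremal functions are the multiples of the characteristic functions of the descendents of $J_q(n,k)$.
The main new point is that nothing is lost in the induction, provided that we count only the hyperplanes which miss a suitably chosen vector.

The paper is arranged in the following way.
\S \ref{sec: Grassmann} collects the facts we need and describes the extremal functions.
In \S \ref{sec: form} we study the bilinear form attached to a hyperplane.
\S \ref{sec: base} treats the case $a=0$, and \S \ref{sec: bound} proves the general lower bound (Theorem \eqref{lower bound}).
\S \ref{sec: equality} determines the cases of equality (Theorem \eqref{equality}) and deduces the result stated above (Theorem \eqref{eigenfunctions}).
\S \ref{sec: remarks} gives consequences for null designs and inclusion matrices, which strengthen results of Krotov \cite{Krotov2017} and, in characteristic zero, of Plaza and Xiang \cite{PX2018}.
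An estimate used in \S \ref{sec: base} is proved in the appendix.

\section{Grassmann graphs and null designs}\label{sec: Grassmann}

Let $V$ be an $n$-dimensional vector space over $\mathbb{F}_q$ and $V^*$ its dual.
The annihilator of a subspace $W$ of $V$ or of $V^*$ is denoted by $W^{\perp}$.
Let $L_j(V)$ be the set of $j$-dimensional subspaces of $V$.
Its size is the Gaussian coefficient $\gauss{n}{j}$, and we abbreviate $[j]=\gauss{j}{1}$.
We shall often use the fact that a vector space is spanned by the complement of any proper subspace.

Let $\mathbb{K}$ be a field whose characteristic does \emph{not} divide $q$, and let $a,b,k$ be integers with $0\leqslant a\leqslant b\leqslant k\leqslant n$.
The \emph{support} $\supp f$ of a function $f$ is the set on which $f$ is nonzero.
For $g:L_b(V)\rightarrow\mathbb{K}$, we call the members of $\supp g$ the \emph{blocks} of $g$, and we put
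\begin{equation}
	g^{\uparrow}(X)=\sum_{G\subseteq X}g(G) \quad (X\in L_k(V)), \qquad g^{\downarrow}(T)=\sum_{G\supseteq T}g(G),
\end{equation}
where $T$ is any subspace of $V$.
We say that $g$ is $a$-\emph{null} if $g^{\downarrow}(T)=0$ whenever $\dim T<a$.
Thus every function is $0$-null, and for $a\geqslant 1$ an $a$-null function is a \emph{null design} of strength $a-1$.

Suppose for the moment that $\mathbb{K}=\mathbb{C}$ and $n\geqslant 2k$.
The \emph{Grassmann graph} $J_q(n,k)$ has vertex set $L_k(V)$, two vertices being adjacent when they meet in dimension $k-1$.
Its eigenvalues are $\theta_i=q^{i+1}[k-i][n-k-i]-[i]$ $(0\leqslant i\leqslant k)$.
Let $M_i$ be the eigenspace for $\theta_i$; its nonzero elements are the $\theta_i$-\emph{eigenfunctions}.
The next two facts are standard, the second being the $Q$-polynomial property.
See \cite{Kantor1972,Delsarte1976} and \cite[\S\S 8.4, 9.3]{BCN1989}.

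\begin{note}\label{eigenspaces}
The map $g\mapsto g^{\uparrow}$ is a bijection from the space of $a$-null functions on $L_b(V)$ onto $M_a+\dots+M_b$.
\end{note}

\begin{note}\label{Q-polynomial}
Let $f\in M_0+\dots+M_b$ and $X_0\in L_k(V)$.
There is a polynomial $P$ of degree at most $b$ such that, for $0\leqslant u\leqslant k$, the mean of $f$ over $\{X:\dim(X\cap X_0)=u\}$ equals $P(q^u)$.
\end{note}

\noindent
The size of the set in \eqref{Q-polynomial} is
\begin{equation}\label{kappa}
	\kappa_u=q^{(k-u)^2}\gauss{k}{u}\gauss{n-k}{k-u}.
\end{equation}
We also need the case of equality in the Erd\H{o}s--Ko--Rado theorem for vector spaces (\cite{FW1986}, \cite[Theorem 3]{Tanaka2006}):

\begin{note}\label{EKR}
Let $n\geqslant 2k$, and let $S\subseteq L_k(V)$ consist of $\gauss{n-b}{k-b}$ subspaces, any two of which meet in dimension at least $b$.
Then either $S=\{X:X\supseteq G\}$ for some $G\in L_b(V)$, or $n=2k$ and $S=L_k(W)$ for some $W\in L_{n-b}(V)$.
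\end{note}

We now return to general $\mathbb{K}$, and assume only that $n\geqslant k+a$.
Let $B\subseteq U$ be subspaces of $V$ with $\dim B=b-a$ and $\dim U=b+a$.
Endow $U/B$ with a \emph{hyperbolic} quadratic form, i.e., a nondegenerate form of Witt index $a$.
Its \emph{generators} are the totally singular subspaces of dimension $a$, and there are $\prod_{j=0}^{a-1}(1+q^j)$ of them.
If $a\geqslant 1$ then they fall into two classes.
A totally singular subspace of dimension less than $a$ lies in equally many generators of each class, and in exactly one of each if its dimension is $a-1$.
The graph on the generators in which adjacency means meeting in dimension $a-1$ is connected (see \cite[\S 9.4]{BCN1989}).

Define $\varepsilon(G)=1$ or $-1$ if $B\subseteq G\subseteq U$ and $G/B$ is a generator of the first or second class, respectively, and $\varepsilon(G)=0$ for all other $G\in L_b(V)$.
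(For $a=0$, $\varepsilon$ has the single block $B=U$.)
The nonzero scalar multiples of such functions $\varepsilon$ will be called \emph{hyperbolic}.
Let
\begin{equation}
	\nu(n,a)=q^{a(k-b)}\gauss{n-a-b}{k-b}\prod_{j=0}^{a-1}(1+q^j).
\end{equation}
We suppress $b$ and $k$ from the notation, since they stay fixed in the induction.
Observe that
\begin{equation}\label{recursion}
	\nu(n,a)=(1+q^{a-1})\,q^{k-b}\,\nu(n-1,a-1) \quad (a\geqslant 1).
\end{equation}

\begin{note}\label{example}
A hyperbolic function $g$ is $a$-null.
Moreover $\supp g^{\uparrow}$ consists of those $X$ for which $X\cap U$ is a block, and it has size $\nu(n,a)$.
\end{note}

\begin{proof}
If $\dim T<a$ and $T$ lies in a block, then $(T+B)/B$ is totally singular of dimension less than $a$, so that $g^{\downarrow}(T)=0$.
Suppose that $X\cap U$ properly contains a block.
Then the orthogonal complement of $(X\cap U)/B$ in $U/B$ is totally singular of dimension less than $a$, and the generators containing it are precisely those inside $(X\cap U)/B$.
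Hence $g^{\uparrow}(X)=0$, and the description of the support follows.
Finally, for each block $G$ there are $q^{a(k-b)}\gauss{n-a-b}{k-b}$ subspaces $X\in L_k(V)$ with $X\cap U=G$.
\end{proof}

\section{The bilinear form attached to a hyperplane}\label{sec: form}

Let $H$ be a hyperplane of $V$.
For a function $f$ on $L_j(V)$ we write $f_H$ for its restriction to $L_j(H)$.

\begin{note}\label{restriction}
For $g:L_b(V)\rightarrow\mathbb{K}$, the following \textup{(i)}, \textup{(ii)} hold:
\begin{enumerate}
\item $(g^{\uparrow})_H=(g_H)^{\uparrow}$.
\item If $g$ is $a$-null and $a\geqslant 1$, then $g_H$ is $(a-1)$-null.
\end{enumerate}
\end{note}

\begin{proof}
(i) is clear.
For (ii), let $T\subseteq H$ have dimension $t\leqslant a-2$, and let $T'$ range over the $(t+1)$-dimensional subspaces which contain $T$ and do not lie in $H$.
A block containing $T$ contains $q^{b-t-1}$ of the $T'$ if it does not lie in $H$, and none otherwise.
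Hence
\begin{equation*}
	0=\sum_{T'}g^{\downarrow}(T')=q^{b-t-1}\bigl(g^{\downarrow}(T)-(g_H)^{\downarrow}(T)\bigr)=-q^{b-t-1}(g_H)^{\downarrow}(T). \qedhere
\end{equation*}
\end{proof}

\begin{rem}
Let $\mathbb{K}=\mathbb{C}$ and $n>2k$, and let $M_0',\dots,M_k'$ be the eigenspaces of the Grassmann graph on $L_k(H)$.
For functions $f$ on $L_k(V)$ and $f'$ on $L_k(H)$, put $(f|f')=\sum_{X\in L_k(H)}f(X)f'(X)$.
In view of \eqref{eigenspaces}, the content of \eqref{restriction} is that
\begin{equation*}
	(M_i|M_j')=0 \quad \text{\emph{if}}\ i<j\ \text{\emph{or}}\ i>j+1.
\end{equation*}
This is the condition (B2) of \cite[\S 3]{Tanaka2009} for a band with two diagonals.
The two graphs here have the same diameter, so the smaller is not a descendent in the strict sense.
For this reason we have verified the condition directly.
\end{rem}

Restricting repeatedly, along a chain of subspaces from $V$ down to $D^{\perp}$, we obtain

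\begin{note}\label{dual null}
Let $g$ be $a$-null and let $D$ be a subspace of $V^*$ with $\dim D<a$.
Then the sum of $g(G)$ over the blocks $G$ with $D\subseteq G^{\perp}$ is zero.
In particular, there cannot be exactly one such block.
\end{note}

The supports of a function and of its restrictions are related as follows.

\begin{note}\label{count}
Let $f$ be a function on $L_k(V)$, where $k<n$, and let $p$ be a nonzero vector in $V$.
Then
\begin{equation*}
	\sum_{\xi\in V^*,\ \xi(p)=1}|\supp f_{\ker\xi}|=q^{n-k-1}\,|\{X\in\supp f:p\notin X\}|.
\end{equation*}
\end{note}

\begin{proof}
The number of $\xi\in X^{\perp}$ with $\xi(p)=1$ is $q^{n-k-1}$ if $p\notin X$, and is zero otherwise.
\end{proof}

\section{The case $a=0$}\label{sec: base}

In \S\S \ref{sec: base}--\ref{sec: equality} we work under the following assumptions:

\begin{conv}\label{set-up}
Let $0\leqslant a\leqslant b\leqslant k$, and assume one of (H1), (H2) below:
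\begin{itemize}
\item[(H1)] $b=k$ and $n\geqslant k+a$.
\item[(H2)] $b<k$, $\mathbb{K}=\mathbb{C}$ and $n\geqslant 2k+a$, the last inequality being strict if $(q,b)=(2,1)$.
\end{itemize}
Let $g:L_b(V)\rightarrow\mathbb{K}$ be a nonzero $a$-null function, and put $f=g^{\uparrow}$, $S=\supp f$.
\end{conv}

Note that $f\ne 0$; indeed $f=g$ under (H1), and \eqref{eigenspaces} applies under (H2).
Note also that, for $a\geqslant 1$, each of (H1), (H2) is preserved when $(n,a)$ is replaced by $(n-1,a-1)$.

As in the proof of the weight-distribution bound \cite{KMP2016}, we look at $f$ from a vertex where $|f|$ is largest.
The weights used below are of the kind occurring in the linear programming proofs of Erd\H{o}s--Ko--Rado theorems \cite{Wilson1984,FW1986}.

\begin{prop}\label{base}
With reference to \eqref{set-up}, suppose that $a=0$.
Then $|S|\geqslant\gauss{n-b}{k-b}=\nu(n,0)$.
If equality holds, then $f$ is constant on $S$, and either $g$ has a single block, or $n=2k$ and $S=L_k(W)$ for some $W\in L_{n-b}(V)$.
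\end{prop}

\begin{proof}
The cases $b=0$ and $b=k$ are trivial, so assume (H2) with $b\geqslant 1$.
After scaling we have $|f|\leqslant 1$ and $f(X_0)=1$ for some $X_0$.
Write $u(X)=\dim(X\cap X_0)$ and let $P$ be as in \eqref{Q-polynomial}, so that $P(q^k)=1$.
Lagrange interpolation at the nodes $q^0,q^1,\dots,q^{b-1},q^k$ gives
\begin{equation}\label{interpolation}
	P(q^u)=\gauss{u}{b}\gauss{k}{b}^{-1}+\sum_{s=0}^{b-1}\ell_s(u)P(q^s),
\end{equation}
where
\begin{equation*}
	\ell_s(u)=\frac{q^k-q^u}{q^k-q^s}\prod_{0\leqslant j<b,\ j\ne s}\frac{q^u-q^j}{q^s-q^j}.
\end{equation*}
Define
\begin{equation}\label{tau}
	\tau_s=\kappa_s^{-1}\sum_{u=b}^k\kappa_u\ell_s(u) \quad (0\leqslant s<b).
\end{equation}
Counting the pairs $(G,X)$ with $G\in L_b(X\cap X_0)$, we find $\sum_u\kappa_u\gauss{u}{b}=\gauss{k}{b}\gauss{n-b}{k-b}$.
Hence, multiplying \eqref{interpolation} by $\kappa_u$ and summing over $b\leqslant u\leqslant k$, we obtain
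\begin{equation*}
	\gauss{n-b}{k-b}=\sum_{u(X)\geqslant b}f(X)-\sum_{u(X)<b}\tau_{u(X)}f(X).
\end{equation*}
By \eqref{estimate} we have $|\tau_s|<1$ for all $s$, and therefore $|S|\geqslant\gauss{n-b}{k-b}$.

If equality holds, then $f(X)=1$ and $u(X)\geqslant b$ for every $X\in S$.
Any member of $S$ can then serve as $X_0$, so that \eqref{EKR} applies to $S$.
If $S=\{X:X\supseteq G\}$, then $G$ is the only block by \eqref{eigenspaces}.
\end{proof}

\section{The lower bound}\label{sec: bound}

In this section we pass from $a-1$ to $a$.
With reference to \eqref{set-up}, suppose that $a\geqslant 1$, and put $m=n-b$.
Let
\begin{equation}
	\mathscr{P}=\bigcup_{G\in\supp g}G^{\perp}\subseteq V^*.
\end{equation}
A nonzero $\xi\in V^*$ belongs to $\mathscr{P}$ precisely when $g_{\ker\xi}\ne 0$.
For $\mathscr{Q}\subseteq V^*$ and $p\in V$ we write $\mathscr{Q}(p)=\{\xi\in\mathscr{Q}:\xi(p)=1\}$.
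In view of \eqref{count}, we look for a vector $p$ such that $\mathscr{P}(p)$ is large.

Fix a subspace $Y$ of least dimension such that $g^{\downarrow}(Y)\ne 0$, and let $c=\dim Y$.
Then $a\leqslant c\leqslant b$.
The following use of M\"{o}bius inversion is familiar from the study of null designs and trades \cite{FP1983,Cho1999,Krotov2017}.

\begin{note}\label{Moebius}
For every subspace $Z$ of $Y$ there is a block $G$ with $G\cap Y=Z$.
\end{note}

\begin{proof}
Let $h(Z)$ be the sum of $g(G)$ over the blocks with $G\cap Y=Z$.
Then $g^{\downarrow}(Z)=\sum_{Z\subseteq Z'\subseteq Y}h(Z')$, and the left-hand side vanishes unless $Z=Y$.
By M\"{o}bius inversion, $h(Z)=(-1)^rq^{\binom{r}{2}}g^{\downarrow}(Y)\ne 0$, where $r=\dim Y/Z$.
\end{proof}

Fix a block $G_Y$ containing $Y$ and, for each hyperplane $T$ of $Y$, a block $G_T$ with $G_T\cap Y=T$.
Let
\begin{equation}\label{P0}
	\mathscr{P}_0=G_Y^{\perp}\cup\bigcup_T\,(G_T^{\perp}\setminus Y^{\perp})\subseteq\mathscr{P}.
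\end{equation}
The union is disjoint, because $Y\cap\ker\xi$ equals $Y$ for $\xi\in G_Y^{\perp}$ and equals $T$ for $\xi\in G_T^{\perp}\setminus Y^{\perp}$.
Since $\dim(G_T+Y)=b+1$, we have $|G_T^{\perp}\setminus Y^{\perp}|=(q-1)q^{m-1}$.

By a \emph{test set} we shall mean a set
\begin{equation}
	\Omega=v+(Y\setminus T_0),
\end{equation}
where $T_0$ is a hyperplane of $Y$ and $v\in G_{T_0}\setminus G_Y$.
Such a vector $v$ exists for every $T_0$, as $G_{T_0}$ and $G_Y$ are distinct and have the same dimension.
A test set is disjoint from $G_Y$, so that its elements are nonzero.

\begin{note}\label{average}
For every test set $\Omega$, the mean of $|\mathscr{P}_0(p)|$ over $p\in\Omega$ is $(1+q^{c-1})q^{m-1}$.
\end{note}

\begin{proof}
The mean equals $\sum_{\xi\in\mathscr{P}_0}w(\xi)$, where $w(\xi)$ is the proportion of $p\in\Omega$ with $\xi(p)=1$.
We evaluate this sum on each part of \eqref{P0}.

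If $\xi\in G_Y^{\perp}$, then $\xi$ takes the constant value $\xi(v)$ on $\Omega$.
As $v\notin G_Y$, this part contributes $q^{m-1}$.

If $\xi\in G_{T_0}^{\perp}\setminus Y^{\perp}$, then $\xi(v)=0$ and the values of $\xi$ on $\Omega$ are equidistributed over the nonzero scalars.
Thus $w(\xi)=1/(q-1)$, and this part also contributes $q^{m-1}$.

If $\xi\in G_T^{\perp}\setminus Y^{\perp}$ with $T\ne T_0$, then $\xi$ does not vanish on $T_0$.
Since $\Omega$ is a union of cosets of $T_0$, we have $w(\xi)=1/q$.
These parts together contribute
\begin{equation*}
	([c]-1)(q-1)q^{m-2}=(q^{c-1}-1)q^{m-1}. \qedhere
\end{equation*}
\end{proof}

\begin{thm}\label{lower bound}
With reference to \eqref{set-up}, we have $|S|\geqslant\nu(n,a)$.
\end{thm}

\begin{proof}
We use induction on $a$, the case $a=0$ being \eqref{base}.
Let $a\geqslant 1$ and put $\nu'=\nu(n-1,a-1)$.
By \eqref{restriction} and the induction hypothesis, $|\supp f_{\ker\xi}|\geqslant\nu'$ for every nonzero $\xi\in\mathscr{P}$.
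Hence \eqref{count} shows that, for every nonzero $p\in V$,
\begin{equation}\label{chain}
	|S|\geqslant|\{X\in S:p\notin X\}|\geqslant q^{k+1-n}\nu'|\mathscr{P}(p)|\geqslant q^{k+1-n}\nu'|\mathscr{P}_0(p)|.
\end{equation}
Now take the mean over a test set.
From \eqref{average} and \eqref{recursion} we obtain
\begin{equation*}
	|S|\geqslant(1+q^{c-1})q^{k-b}\nu'\geqslant(1+q^{a-1})q^{k-b}\nu'=\nu(n,a). \qedhere
\end{equation*}
\end{proof}

\section{Characterization of the extremal functions}\label{sec: equality}

We keep the notation of \S \ref{sec: bound}.
The cases $a=1$ and $a\geqslant 2$ require different arguments.

\begin{prop}\label{a=1}
With reference to \eqref{set-up}, suppose that $a=1$, $b<k$ and $|S|=\nu(n,1)$.
Then $g$ is hyperbolic.
\end{prop}

\begin{proof}
The values of $g$ sum to zero, so there are at least two blocks.
Let $G_0,G_1$ be any two distinct blocks, and let $p=x_0+x_1$, where $x_0\in G_0\setminus G_1$ and $x_1\in G_1\setminus G_0$.
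Then $G_0^{\perp}(p)$ and $G_1^{\perp}(p)$ are disjoint subsets of $\mathscr{P}(p)$, each of size $q^{m-1}$.
By \eqref{recursion}, the first two inequalities in \eqref{chain} are therefore equalities.
This means:
\begin{enumerate}
\item No member of $S$ contains $p$.
\item $|\supp f_{\ker\xi}|=\nu(n-1,0)$ for all $\xi\in\mathscr{P}(p)$.
\end{enumerate}
Since $G_0,G_1$ were arbitrary, (i) shows that no member of $S$ contains two blocks.

Let $H$ be a hyperplane with $G_0\subseteq H$ and $p\notin H$.
We claim that $G_0$ is the only block in $H$.
If not, then by (ii) and \eqref{base}, $f_H$ is a multiple of the characteristic function of some $L_k(W)$.
By \eqref{eigenspaces}, $g_H$ is then invariant under the stabilizer of $W$ in $GL(H)$, and hence is constant on $L_b(W)$.
This constant is nonzero, so that every $X\in L_k(W)$ lies in $S$ and contains more than one block.
This contradiction proves the claim.

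It follows that $p\in G_0+G_2$ for every block $G_2\ne G_0$.
Letting $x_1$ vary, we get $G_1\subseteq G_0+G_2$.
Thus $U=G_0+G_1$ does not depend on the block $G_1\ne G_0$, and it contains all the blocks.
By (i), any $X\in L_k(V)$ containing $G_0+\langle p\rangle$ contains a second block, and hence contains $U$.
As $b+1\leqslant k<n$, the intersection of these $X$ is $G_0+\langle p\rangle$.
Therefore $\dim U=b+1$.

For each block $G$, the $\nu(n,1)/2$ subspaces $X$ with $X\cap U=G$ belong to $S$.
So there are exactly two blocks, they meet in dimension $b-1$, and $g$ is hyperbolic.
\end{proof}

\begin{prop}\label{a>1}
With reference to \eqref{set-up}, suppose that $a\geqslant 2$ and $|S|=\nu(n,a)$.
Then $g$ is hyperbolic.
\end{prop}

\begin{proof}
The proof of \eqref{lower bound} shows that $c=a$, and that $\mathscr{P}(p)=\mathscr{P}_0(p)$ for every $p$ in every test set.
Since $\mathscr{P}$ and $\mathscr{P}_0$ are closed under multiplication by nonzero scalars,
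\begin{equation}\label{vanishing}
	\text{\emph{every}}\ \xi\in\mathscr{P}\setminus\mathscr{P}_0\ \text{\emph{vanishes on every test set}.}
\end{equation}
We shall call the annihilators of the blocks \emph{coblocks}; they have dimension $m$.
Let $\pi:V^*\rightarrow Y^*$ be the restriction map and $N=Y^{\perp}$ its kernel.
As $\pi(G^{\perp})$ is the annihilator of $G\cap Y$ in $Y^*$, it follows from \eqref{Moebius} that every subspace of $Y^*$ is the image of a coblock.
Put $A_0=G_Y^{\perp}$.
For nonzero $y\in Y^*$ put $A_y=G_{\ker y}^{\perp}$ and $C_y=A_y\cap N$.
These depend only on the point $\langle y\rangle$, and $\dim C_y=m-1$.

\emph{Step 1.}
Let $\xi\in\mathscr{P}\setminus N$.
Since $a\geqslant 2$, there is a hyperplane $T_0$ of $Y$ on which $\xi$ does not vanish, and $\xi$ is not constant on the corresponding test sets.
Hence $\xi\in\mathscr{P}_0$ by \eqref{vanishing}, i.e., $\xi\in A_{\pi(\xi)}$.
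Consequently, for every coblock $A$,
\begin{equation}\label{fibres}
	A\cap\pi^{-1}\langle y\rangle\subseteq A_y, \quad A\cap N\subseteq C_y \quad (0\ne y\in\pi(A)).
\end{equation}
Next let $\xi\in(\mathscr{P}\cap N)\setminus A_0$.
By \eqref{vanishing}, $\xi$ vanishes on $G_T\setminus G_Y$, and hence on $G_T$, for every $T$.
In other words,
\begin{equation}\label{zero fibre}
	(\mathscr{P}\cap N)\setminus A_0\subseteq C_y \quad (0\ne y\in Y^*).
\end{equation}
Since $\dim C_y<m$, it follows that $A_0$ is the only coblock in $N$.
By \eqref{dual null} and \eqref{fibres}, every subspace of $A_0$ of dimension less than $a$ therefore lies in some $C_y$.
In particular, the $C_y$ cover $A_0$.
If one of them were not contained in $A_0$, then by \eqref{zero fibre} they would all coincide, and so they could not cover $A_0$.
Thus each $C_y$ is a hyperplane of $A_0$.

\emph{Step 2.}
Fix a coblock $A_{\infty}$ with $\pi(A_{\infty})=Y^*$, and let $R=A_{\infty}\cap N$.
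Then $\dim R=m-a$, and $R$ lies in every $C_y$ by \eqref{fibres}.
A hyperplane of $A_0$ containing $R$ has the form $R\oplus D$ with $\dim D=a-1$, so it is one of the $C_y$ by Step 1.
Comparing cardinalities, we see that $\langle y\rangle\mapsto C_y$ is a bijection from the points of $Y^*$ onto the hyperplanes of $A_0$ containing $R$.

Let $A\ne A_0$ be a coblock and $r=\dim\pi(A)$.
Then $A\cap N$ has codimension $r$ in $A_0$, so it lies in exactly $[r]$ hyperplanes of $A_0$.
By \eqref{fibres} these are the $C_y$ with $0\ne y\in\pi(A)$, whence
\begin{equation}\label{intersection}
	A\cap N=\bigcap_{0\ne y\in\pi(A)}C_y\supseteq R.
\end{equation}
Taking $r=2$, we find that the above bijection sends the lines of the projective space on $Y^*$ onto pencils of hyperplanes.
Moreover \eqref{fibres} gives $A_y=C_y+(A_{\infty}\cap\pi^{-1}\langle y\rangle)$, and then $A\subseteq A_0+A_{\infty}$.

Thus every coblock lies between $R$ and $A_0+A_{\infty}$.
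From now on we work modulo $R$ without changing the notation, and we identify $A_{\infty}$ with $Y^*$ by means of $\pi$.
The coblocks become $a$-dimensional subspaces of $E=A_0\oplus Y^*$, and each of their vectors $(x,y)$ satisfies $y=0$ or $x\in C_y$.
By \eqref{dual null}, each hyperplane of a coblock lies in a second coblock.

\emph{Step 3.}
We claim that some coblock other than $A_{\infty}$ is mapped onto $Y^*$.
Let $D$ be a hyperplane of $A_{\infty}$ and $A'\ne A_{\infty}$ a coblock containing $D$.
We may assume that $\pi(A')=D$, so that $A'=\langle x\rangle\oplus D$ with $x\in A_0$.
Since $a\geqslant 2$, there is a hyperplane $D'\ne D$ of $A'$ with $x\notin D'$.
Let $A''\ne A'$ be a coblock containing $D'$.
If $\pi(A'')=D$, then $x\in A''$ by \eqref{intersection}, and so $A''=A'$, which is not the case.
Hence $\pi(A'')=Y^*$, and $A''\ne A_{\infty}$ since $D'\not\subseteq A_{\infty}$.
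This proves the claim.
Such a coblock is the graph of a \emph{nonzero} linear map $\psi:Y^*\rightarrow A_0$ with $\psi y\in C_y$ for all $y\ne 0$.

\emph{Step 4.}
We show that there is a nondegenerate bilinear form $\beta:A_0\times Y^*\rightarrow\mathbb{F}_q$ such that $C_y=\{x:\beta(x,y)=0\}$ for all $y\ne 0$.
Suppose that $a=2$.
If $\psi$ had rank one, then $q$ different points $\langle y\rangle$ would have the same $C_y$.
So $\psi$ is invertible, and we may take $\beta(x,y)=\det(x,\psi y)$.
Suppose that $a\geqslant 3$.
By Step 2 and the fundamental theorem of projective geometry, there is a form $\beta$ as required, except that it may be only semilinear in $y$.
The form $\gamma(y',y)=\beta(\psi y',y)$ is nonzero and satisfies $\gamma(y,y)=0$, so that $\gamma(y',y)=-\gamma(y,y')$.
Hence $\gamma$ is linear in its second argument, and the field automorphism attached to $\beta$ is trivial.

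Now $Q(x,y)=\beta(x,y)$ is a hyperbolic quadratic form on $E$, and every coblock is a generator.
Regard $g$ as a function on the generators of $Q$.
By \eqref{dual null} it takes opposite values on adjacent generators, so by connectedness it is constant on each class, with opposite values on the two classes.
Finally, let $U$ and $B$ be the annihilators in $V$ of the original subspaces $R$ and $A_0+A_{\infty}$ of $V^*$.
They have dimensions $b+a$ and $b-a$, and $E=(U/B)^*$.
The polar form of $Q$ identifies $U/B$ with $E$, in such a way that the annihilator of a generator corresponds to that generator itself.
Therefore $g$ is hyperbolic.
\end{proof}

Combining \eqref{example}, \eqref{base}, \eqref{a=1} and \eqref{a>1}, we arrive at

\begin{thm}\label{equality}
With reference to \eqref{set-up}, we have $|S|=\nu(n,a)$ if and only if one of \textup{(i)}--\textup{(iii)} holds below:
\begin{enumerate}
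\item $g$ is hyperbolic.
\item $a=0$, $n=2k$, and $f$ is a multiple of the characteristic function of $L_k(W)$ for some $W\in L_{n-b}(V)$.
\item $a=1$, $b=k$, and $g$ has exactly two blocks.
\end{enumerate}
\end{thm}

By \eqref{eigenspaces}, Theorems \eqref{lower bound} and \eqref{equality} solve the minimum support problem for $M_a+\dots+M_b$ in the range given by \eqref{set-up}.
For $a=b=i$ the result reads as follows:

\begin{thm}\label{eigenfunctions}
Let $1\leqslant i\leqslant k$ and $n\geqslant 2k$.
If $i<k$, then assume that $n\geqslant 2k+i$ and $(q,i,n)\ne(2,1,2k+1)$.
Then every $\theta_i$-eigenfunction $f$ of $J_q(n,k)$ satisfies
\begin{equation*}
	|\supp f|\geqslant q^{i(k-i)}\gauss{n-2i}{k-i}\prod_{j=0}^{i-1}(1+q^j).
\end{equation*}
Equality holds if and only if there is a subspace $U\in L_{2i}(V)$, carrying a hyperbolic quadratic form, such that up to a scalar factor
\begin{equation*}
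	f(X)=\begin{cases} 1 & \text{if $X\cap U$ is a generator of the first class}, \\ -1 & \text{if $X\cap U$ is a generator of the second class}, \\ 0 & \text{otherwise}. \end{cases}
\end{equation*}
\end{thm}

\section{Remarks: null designs, inclusion matrices and small $n$}\label{sec: remarks}

\begin{rem}
Take $b=k$ and $a=t+1$.
By \eqref{lower bound}, a nonzero null design of strength $t$ on $L_k(V)$ has at least $\prod_{j=0}^t(1+q^j)$ \emph{distinct} blocks, over any field whose characteristic does not divide $q$.
By \eqref{equality}, for $t\geqslant 1$ the only extremal designs are the hyperbolic ones.
For $k=t+1$ and characteristic zero this is the case treated in \cite{Cho1998,Cho1999,KMP2016}.
For general $k$, Krotov \cite{Krotov2017} obtained the same number as the least size of a subspace bitrade, and proved uniqueness for $t=1$.
The condition on the characteristic cannot be dropped: over $\mathbb{F}_2$, the four lines of a Fano plane which miss a given point form a $2$-null function, whereas the bound is $6$.
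\end{rem}

\begin{rem}
Let $n\geqslant 2k$ and $(q,b,n)\ne(2,1,2k)$, and consider the inclusion matrix with rows indexed by $L_b(V)$ and columns by $L_k(V)$.
By \eqref{base}, its rank over $\mathbb{Q}$ is still $\gauss{n}{b}$ after the deletion of any set of fewer than $\gauss{n-b}{k-b}$ columns, and this number is best possible.
For sets in place of subspaces, the corresponding question was raised by Keevash \cite{Keevash2008} and answered for large $n$ by Grosu, Person and Szab\'{o} \cite{GPS2014}.
For subspaces, Plaza and Xiang \cite{PX2018} showed that about $n/k$ columns can be deleted without changing the rank, over any field of characteristic not dividing $q$.
\end{rem}

\begin{rem}
Theorem \eqref{eigenfunctions} goes beyond the weight-distribution bound already for $k=2$ and $i=1$.
There that bound is $2(\theta_1+1)=2q^2[n-3]$, while the minimum is $2q[n-2]=2q^2[n-3]+2q$.
\end{rem}

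\begin{rem}
For $i=1$ the hypothesis $n\geqslant 2k+i$ cannot be weakened.
Let $n=2k\geqslant 4$, and let $p$ be a nonzero vector in a hyperplane $H$.
The sets $\{X:p\in X\}$ and $L_k(H)$ have the same size, and their characteristic functions lie in $M_0+M_1$.
The difference of these functions is thus a $\theta_1$-eigenfunction, and its support has size
\begin{equation*}
	2q^k\gauss{2k-2}{k-2}<2q^{k-1}\gauss{2k-2}{k-1}.
\end{equation*}
We do not know whether the conclusion of \eqref{eigenfunctions} holds for $2\leqslant i<k$ and $2k\leqslant n<2k+i$, or for $(q,i,n)=(2,1,2k+1)$.
\end{rem}

\appendix

\section{An estimate for the weights}

Here we supply the inequality used in the proof of \eqref{base}.

\begin{note}\label{estimate}
Let $1\leqslant b<k$, $n\geqslant 2k$ and $(q,b,n)\ne(2,1,2k)$.
Then the numbers \eqref{tau} satisfy $|\tau_s|<1$ $(0\leqslant s<b)$.
\end{note}

\begin{proof}
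Define
\begin{equation}\label{sigma}
	\sigma(n,k,b)=\sum_{u=b}^kq^{\binom{b}{2}}\gauss{u-1}{b-1}\frac{\kappa_u}{\kappa_0}.
\end{equation}
For $s<b\leqslant u\leqslant k$ we have $0\leqslant(q^k-q^u)/(q^k-q^s)<1$.
Treating the factors with $j<s$ and with $j>s$ separately, we find
\begin{equation*}
	|\ell_s(u)|<q^{\binom{b-s}{2}}\gauss{u}{s}\gauss{u-s-1}{b-s-1}.
\end{equation*}
Let the $\kappa_j'$ be the numbers \eqref{kappa} for the parameters $(n-s,k-s)$.
Then $\kappa_u\gauss{u}{s}=\gauss{k}{s}\kappa_{u-s}'$ for $u\geqslant s$, and it follows that $|\tau_s|<\sigma(n-s,k-s,b-s)$.
The triple $(n-s,k-s,b-s)$ again satisfies our hypotheses.
Hence it is enough to show that $\sigma(n,k,b)\leqslant 1$.

Put $e=n-2k$.
By \eqref{kappa},
\begin{equation*}
	\frac{\kappa_u}{\kappa_{u-1}}=\frac{(q^{k-u+1}-1)^2}{q^{2(k-u)+1}(q^u-1)(q^{e+u}-1)}<\frac{q}{(q^u-1)(q^{e+u}-1)} \quad (1\leqslant u\leqslant k).
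\end{equation*}
So the quotient of the terms of \eqref{sigma} with indices $u+1$ and $u$ is less than
\begin{equation*}
	\frac{q^u-1}{q^{u-b+1}-1}\cdot\frac{q}{(q^{u+1}-1)(q^{e+u+1}-1)}<\frac{1}{q^{e+b+1}-1}\leqslant\frac{1}{7},
\end{equation*}
where the last inequality uses $(q,b,e)\ne(2,1,0)$.
Bounding the first term in the same way, we obtain
\begin{equation*}
	\sigma(n,k,b)<\frac{7}{6}\prod_{j=1}^b\frac{q^j}{(q^j-1)(q^{e+j}-1)}.
\end{equation*}
The factors with $j\geqslant 2$ are less than $1$.
If $(q,e)\ne(2,0)$, then the factor with $j=1$ is at most $3/4$, and we are done.
If $(q,e)=(2,0)$ and $b\geqslant 3$, then the product is at most $2\cdot\frac{4}{9}\cdot\frac{8}{49}$, and again we are done.

There remains the case $b=2$.
Here $q[u-1]=[u]-1$, while $\sum_u\kappa_u=\gauss{n}{k}$ and $\sum_u[u]\kappa_u=[k]\gauss{n-1}{k-1}$.
Since $[k]^2\leqslant[2k]\leqslant[n]$, we have
\begin{equation*}
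	\sigma(n,k,2)=1+\frac{1}{\kappa_0}\sum_{u=0}^k([u]-1)\kappa_u=1+\frac{1}{\kappa_0}\left(\frac{[k]^2}{[n]}-1\right)\gauss{n}{k}\leqslant 1. \qedhere
\end{equation*}
\end{proof}

\end{document}
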